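# Minimax measurements for mixed quantum states under Bregman divergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a minimax measurement for estimating an arbitrary $d$-dimensional state from $n$ copies, for every $d$, every $n$ and every Bregman divergence. First, we show that Keyl's highest-weight measurement does at least as well as any collective measurement on all unitary orbits at once. It is therefore minimax, and Bayes optimal for every unitarily invariant prior. Second, we show that the minimax risk under squared Hilbert–Schmidt distance is exactly $(d-1)(2n+d)/(n+d)^2$. Third, we show that the minimax risk under relative entropy is $\lfloor d^2/4\rfloor(\log n)/n+O_d(1/n)$. One explicit estimator attains both. Lastly, for a single copy, we find that every projective 2-design is minimax in every dimension.

## 1 Introduction

A tomography protocol consists of a measurement $M$ on $n$ copies of an unknown state $\rho$ on $\mathbb C^d$, and an estimator $\hat\rho$ that turns the outcome into a state. Its *risk* $R_M(\rho,\hat\rho)$ is the expected loss. A *minimax* measurement is one that permits the smallest worst-case risk.

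Koyama, Matsuda and Komaki [1] found minimax measurements for one qubit under relative entropy. Quadeer, Tomamichel and Ferrie [2] took up general Bregman divergences. Building on Holevo [3], they showed that some covariant measurement is minimax when the states form one group orbit. They also showed that spherical 2-designs are minimax for one qubit under relative entropy and Hilbert–Schmidt distance. They left open the minimax measurement for an arbitrary state, and asked whether designs provide it. Symmetry alone does not answer this question.

**Example 1.** The space $(\mathbb C^3)^{\otimes3}$ contains an eight-dimensional irreducible representation of $U(3)$. Every density operator on that representation is the seed of a covariant measurement. Covariance does not say which seed to use, nor whether one seed suits all spectra and all losses.

For pure states, the coherent-state measurement is known to be optimal under fidelity [4]. Hayashi, Dasgupta and Warsi [5] recently proved the same under relative entropy. For mixed qubits with an isotropic prior, the fidelity-optimal measurement uses spin-coherent states in each irreducible block [6, 7].

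Keyl [8] introduced the corresponding measurement for general $d$. O'Donnell and Wright [9] bounded the mean squared error of his protocol by $(4d-3)/n$. Pelecanos, Spilecki and Wright [10] removed its bias, obtaining $2d/n+O_d(1/n^2)$. Reference [10] also records Harrow's suggestion that this is *the* optimal measurement, in a sense that remained to be formulated. Grootveld, Maloney, Pollack and Wu [11] proved an asymptotic version: Keyl's protocol has the best large-deviation exponent among consistent covariant protocols.

Under relative entropy, $rd/\varepsilon$ copies suffice for rank $r$ and error $\varepsilon$, up to logarithmic factors [12]. Reference [13] announces that a logarithm is necessary, with bounds that match up to constants. To our knowledge, exact optimality of a measurement for general mixed states at finite $n$ has remained open, as have the two minimax values found here.

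Section 2 describes the results and Section 3 fixes notation. Section 4 gives the proofs, Section 5 treats a single copy, and Section 6 lists open questions.

## 2 Main Results

Keyl's measurement returns a Young diagram $\lambda$ with $n$ boxes and a unitary $U$. A *Keyl strategy* assigns a probability vector $q^\lambda$ to each diagram and reports $U\operatorname{diag}(q^\lambda)U^\dagger$.

**Result 1.** *Fix a Bregman divergence. For every protocol there is a Keyl strategy whose risk at each $\rho$ is at most the protocol's average risk over the unitary orbit of $\rho$. Hence Keyl's measurement is minimax for every unitarily invariant set of states. It remains so if $U$ is restricted to a unitary $(n+1)$-design.*

This answers the question of reference [2] and gives Harrow's suggestion an exact form. The measurement depends neither on the divergence nor on what is known about the spectrum.

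The main ingredient is a new inequality for highest weight vectors, Lemma 4.1. The closest result we know is due to Reuvers [14]. He proves that coherent states are majorization-optimal for each channel that adds or removes a box in one prescribed row, and that this can fail for mixtures over rows. Posterior means involve such mixtures. We prove optimality when their coefficients are monotone, which is the case that estimation requires.

The next two results use the *add-one estimator*
$$\hat\rho_+=\frac{U\operatorname{diag}(\lambda)U^\dagger+\mathbb I}{n+d}.$$

**Result 2.** *Under the loss $\operatorname{tr}(\rho-\hat\rho)^2$, the add-one estimator is minimax over all protocols, and the minimax risk is $(d-1)(2n+d)/(n+d)^2$.*

This equals the known value for pure states [5]. Allowing mixed states therefore costs nothing under this loss. Relative entropy behaves differently.

**Result 3.** *Under relative entropy, the minimax risk is $\lfloor d^2/4\rfloor(\log n)/n+O_d(1/n)$, and the add-one estimator attains it to this accuracy.*

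For pure states the constant is $d-1$ [5]. So for $d\ge4$ and large $n$, the pure-state prior used in references [1, 2] is not least favourable.

## 3 Formalism

Let $d\ge2$ and $n\ge1$. Logarithms are natural and $dU$ is normalized Haar measure. We write $\Delta$ for the probability simplex in $\mathbb R^d$, and put
$$y_{\le k}=y_1+\dots+y_k,\qquad Q_k=\sum_{a\le k}|a\rangle\langle a|.$$
The spectrum of $\rho$ is $p_1\ge\dots\ge p_d$.

**Definition 3.1 (Bregman divergence).** Let $f$ be continuous and strictly convex on $[0,1]$, and continuously differentiable on $(0,1]$. Then
$$D_f(\rho,\sigma)=\operatorname{tr}\big[f(\rho)-f(\sigma)-f'(\sigma)(\rho-\sigma)\big].$$
We allow $f'(0)=-\infty$, with the convention $0\cdot\infty=0$.

The choices $f(u)=u^2$ and $f(u)=u\log u$ give the losses of Results 2 and 3. For $\sigma=W\operatorname{diag}(q)W^\dagger$ we have
$$D_f(\rho,\sigma)=\operatorname{tr}f(\rho)+\sum_b\langle b|W^\dagger\rho W|b\rangle\,\Lambda_b(q),\qquad \Lambda_b(q)=\sum_a\big[q_af'(q_a)-f(q_a)\big]-f'(q_b).\tag{1}$$
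Each $\Lambda_b:\Delta\to(-\infty,\infty]$ is continuous.

Every POVM on $(\mathbb C^d)^{\otimes n}$ has a positive density $M(x)$ with respect to a finite measure $\mu$ [3]. The risk of a measurable estimator is
$$R_M(\rho,\hat\rho)=\int d\mu(x)\,\operatorname{tr}[M(x)\rho^{\otimes n}]\,D_f(\rho,\hat\rho(x)).$$
Adaptive and randomized protocols are special cases.

We use standard representation theory [15]. Schur–Weyl duality gives
$$\rho^{\otimes n}=\bigoplus_\lambda\pi_\lambda(\rho)\otimes\mathbb I_{m_\lambda},$$
where $\lambda$ runs over partitions of $n$ with at most $d$ rows. The representation $\pi_\lambda$ acts on a space $V_\lambda$ of dimension $d_\lambda$, and $\operatorname{tr}\pi_\lambda(\rho)=s_\lambda(p)$ is a Schur polynomial. Diagrams with $s_\lambda(p)=0$ contribute nothing to any risk at $\rho$. For the others, put $\gamma_\rho=\pi_\lambda(\rho)/s_\lambda(p)$.

Let $E_{ab}=E_{ba}^\dagger$ be the Lie algebra action of $|a\rangle\langle b|$ on $V_\lambda$. Up to a phase, exactly one unit vector $h$ is annihilated by all $E_{ab}$ with $a<b$. Put $H=|h\rangle\langle h|$.

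**Definition 3.2 (Keyl's measurement).** The outcome $(\lambda,U)$ has POVM element $d_\lambda\,\pi_\lambda(U)H\pi_\lambda(U)^\dagger\otimes\mathbb I_{m_\lambda}\,dU$.

By Pieri's rule, $V_\lambda\otimes\mathbb C^d=\bigoplus_iV_{\lambda+e_i}$, summed over those $i$ for which $\lambda+e_i$ is a partition. Let $\Pi_i$ be the corresponding projectors. The quadratic Casimir gives
$$\Omega:=\sum_{a,b}E_{ab}\otimes|b\rangle\langle a|=\sum_ic_i\Pi_i,\qquad c_i=\lambda_i-i+1.$$
Note that $c_1>\dots>c_d$. Averaging over conjugation by $\pi_\lambda(U)\otimes U$ defines the self-adjoint map
$$\mathcal T(X)=\sum_i\frac{\operatorname{tr}\Pi_iX}{d_{\lambda+e_i}}\,\Pi_i .$$

For a state $\gamma$ on $V_\lambda$, define $y(\gamma)\in\Delta$ by
$$y_b(\gamma)=d_\lambda\operatorname{tr}\big[(\gamma\otimes|b\rangle\langle b|)\,\mathcal T(\gamma_\rho\otimes\rho)\big].\tag{2}$$
Keyl's measurement returns $\lambda$ with probability $m_\lambda s_\lambda(p)$. Given $\lambda$, the mean diagonal of $U^\dagger\rho U$ is $y^\lambda:=y(H)$. By (1), a Keyl strategy has risk
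$$R_K(\rho,q)=\operatorname{tr}f(\rho)+\sum_\lambda m_\lambda s_\lambda(p)\sum_by^\lambda_b\,\Lambda_b(q^\lambda).\tag{3}$$
This depends on $\rho$ only through $p$.

## 4 Proofs

### 4.1 Minimax measurements

We begin with the highest-weight inequality.

**Lemma 4.1.** *Let $g:\mathbb R\to\mathbb R$ be nondecreasing. For every $k$ and every state $\gamma$ on $V_\lambda$,*
$$\operatorname{tr}[(\gamma\otimes Q_k)\,g(\Omega)]\le\operatorname{tr}[(H\otimes Q_k)\,g(\Omega)].$$

*Proof.* Replacing $g(u)$ by $g(u)+\epsilon u$ and letting $\epsilon\downarrow0$, we may assume that $g$ is strictly increasing. Write $Q=Q_k$ and
$$g(\Omega)=\sum_{a,b}X_{ab}\otimes|b\rangle\langle a|,\qquad A=\operatorname{tr}_{\mathbb C^d}[(\mathbb I\otimes Q)g(\Omega)].$$
Let $\alpha$ be the largest eigenvalue of $A$, and let $Z$ project onto its eigenspace. We must show that $h$ lies in the range of $Z$.

Since $g(\Omega)$ commutes with $E_{ab}\otimes\mathbb I+\mathbb I\otimes|a\rangle\langle b|$,
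$$[A,E_{ab}]=\operatorname{tr}_{\mathbb C^d}\big[(\mathbb I\otimes[Q,|a\rangle\langle b|])\,g(\Omega)\big].$$
Thus $A$, and hence $Z$, commutes with $E_{ab}$ when $a,b\le k$ or $a,b>k$. For $a\le k<b$ we get $[A,E_{ab}]=X_{ab}$, so that $(A-\alpha)E_{ab}Z=X_{ab}Z$. As $A\le\alpha$,
$$\begin{aligned}0&\ge\sum_{a\le k<b}\operatorname{tr}[ZE_{ba}(A-\alpha)E_{ab}Z]=\sum_{a\le k<b}\operatorname{tr}[ZE_{ba}X_{ab}]\\&=\operatorname{tr}\big[(Z\otimes Q)\,\Omega\,(\mathbb I\otimes Q^\perp)\,g(\Omega)\big].\end{aligned}\tag{4}$$

We now write the last trace as a sum of nonnegative terms. The Hermitian operator $(\mathbb I\otimes Q)\Omega(\mathbb I\otimes Q)$ involves only $E_{ab}$ with $a,b\le k$, so it commutes with $Z\otimes Q$. Choose an orthonormal basis $\{v\}$ of the range of $Z\otimes Q$ consisting of its eigenvectors, with eigenvalues $\theta_v$. Then
$$(\mathbb I\otimes Q^\perp)\Omega v=(\Omega-\theta_v)v,\qquad\langle v|\Omega-\theta_v|v\rangle=0.$$
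The last trace in (4) therefore equals
$$\sum_v\langle v|(\Omega-\theta_v)\big(g(\Omega)-g(\theta_v)\big)|v\rangle .$$
The function $(u-\theta)(g(u)-g(\theta))$ is positive for $u\neq\theta$. Hence (4) forces $\Omega v=\theta_vv$ for every $v$. It follows that
$$0=(\mathbb I\otimes Q^\perp)\,\Omega\,(Z\otimes Q)=\sum_{a\le k<b}E_{ab}Z\otimes|b\rangle\langle a|,$$
and so $E_{ab}Z=0$ for $a\le k<b$.

The range of $Z$ is thus invariant under every $E_{ab}$ with $a<b$. All sufficiently long products of these operators vanish, so the range contains a nonzero vector that they all annihilate. That vector is a multiple of $h$. ∎

To apply the lemma we use Sra's inequality [16], which also enters the analysis in reference [9]: *if the partition $\nu$ majorizes $\nu'$, then $s_\nu(p)/d_\nu\ge s_{\nu'}(p)/d_{\nu'}$ for all $p\in[0,\infty)^d$.*

**Lemma 4.2.** *For every $\rho$, $\gamma$ and $k$, we have $y_{\le k}(\gamma)\le y^\lambda_{\le k}$.*

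*Proof.* We have
$$\mathcal T(\pi_\lambda(\rho)\otimes\rho)=\sum_i\frac{s_{\lambda+e_i}(p)}{d_{\lambda+e_i}}\,\Pi_i .$$
For $i<j$, the partition $\lambda+e_i$ majorizes $\lambda+e_j$. By Sra's inequality this operator is a nondecreasing function of $\Omega$. Apply Lemma 4.1 to (2). ∎

The next theorem and its corollary make up Result 1.

**Theorem 4.1.** *For every $f$ and every protocol $(M,\hat\rho)$ there is a Keyl strategy $q$ such that*
$$R_K(\rho,q)\le\int dU\,R_M(U\rho U^\dagger,\hat\rho)\qquad\text{for all }\rho.\tag{5}$$
*Consequently, for every nonempty unitarily invariant set of states $\Theta$,*
$$\inf_{M,\hat\rho}\,\sup_{\rho\in\Theta}R_M(\rho,\hat\rho)=\min_q\,\sup_{\rho\in\Theta}R_K(\rho,q).$$
*The same holds with the supremum replaced by an average over any unitarily invariant prior.*

*Proof.* Let $M_\lambda(x)$ be the $\lambda$-block of $M(x)$, traced over the multiplicity space, and put $w_\lambda(x)=\operatorname{tr}M_\lambda(x)$. Then $\int w_\lambda\,d\mu=m_\lambda d_\lambda$.

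Fix $x$. Write $\hat\rho(x)=W\operatorname{diag}(q(x))W^\dagger$ with $q(x)$ nonincreasing. Write $M_\lambda(x)=w_\lambda(x)\pi_\lambda(W)\gamma\,\pi_\lambda(W)^\dagger$ with $\gamma$ a state. By (1), (2) and invariance of Haar measure,
$$\int dU\operatorname{tr}[M_\lambda(x)\pi_\lambda(U\rho U^\dagger)]\,D_f(U\rho U^\dagger,\hat\rho(x))=\frac{w_\lambda(x)s_\lambda(p)}{d_\lambda}\Big[\operatorname{tr}f(\rho)+\sum_by_b(\gamma)\Lambda_b(q(x))\Big].$$
Since $f'$ is increasing, $\Lambda_b(q(x))$ is nondecreasing in $b$. By Lemma 4.2 and summation by parts, replacing $y(\gamma)$ by $y^\lambda$ cannot increase the right-hand side. If some $\Lambda_b$ are infinite, apply this argument to $\min(\Lambda_b,C)$ and let $C\to\infty$.

Let $\eta_\lambda$ be the law of $q(x)$ under the probability measure $w_\lambda\,d\mu/(m_\lambda d_\lambda)$. Summing over $\lambda$ and integrating over $x$ gives
$$\int dU\,R_M(U\rho U^\dagger,\hat\rho)\ge\operatorname{tr}f(\rho)+\sum_\lambda m_\lambda s_\lambda(p)\sum_by^\lambda_b\int\Lambda_b\,d\eta_\lambda.\tag{6}$$
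The measures $\eta_\lambda$ do not depend on $\rho$. Lemma A.1 supplies $q^\lambda$ with $\Lambda_b(q^\lambda)\le\int\Lambda_b\,d\eta_\lambda$ for every $b$. Comparison with (3) proves (5).

The remaining claims follow by taking a supremum or an average in (5). The minimum is attained because both criteria are lower semi-continuous in $q$, which ranges over a finite product of simplices. ∎

A *unitary $t$-design* is a finite weighted family of unitaries that reproduces the Haar average of conjugation by $U^{\otimes t}$. Such families exist by Carathéodory's theorem.

**Corollary 4.1.1.** *Theorem 4.1 still holds if Haar measure in Definition 3.2 is replaced by a unitary $(n+1)$-design.*

*Proof.* The normalization of the POVM and the risk (3) depend on the measure only through $\mathcal T(H\otimes|b\rangle\langle b|)$. This is unchanged, because $V_\lambda\otimes\mathbb C^d$ is a subrepresentation of $(\mathbb C^d)^{\otimes(n+1)}$. ∎

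### 4.2 Minimax risk under Hilbert–Schmidt distance

By (3) we may take $\rho=\operatorname{diag}(p)$ when evaluating a Keyl strategy. Put $P=\operatorname{tr}\rho^2$. Lemma B.1 gives
$$G_k:=d_\lambda\mathcal T(H\otimes Q_k)=\sum_ig_k(i)\Pi_i,\qquad g_k(i)=\mathbf 1_{i\le k}\prod_{b>k}\frac{c_i-c_b}{c_i-c_b+1}.\tag{7}$$
Define the probability vectors $t_i=s_{\lambda+e_i}(p)/s_\lambda(p)$ and $\delta_b(i)=g_b(i)-g_{b-1}(i)$. Since $\mathcal T$ is self-adjoint,
$$y^\lambda_{\le k}=\operatorname{tr}[(\gamma_\rho\otimes\rho)G_k],\qquad y^\lambda_b=\sum_it_i\,\delta_b(i).\tag{8}$$

We need three facts about the random diagram $\lambda$:
$$\mathbb E\lambda_{\le k}\ge np_{\le k},\qquad\mathbb E\sum_b\lambda_b(\lambda_b-2b+1)=n(n-1)P,\qquad\mathbb E\sum_b(\lambda_b+d+1-2b)\,y^\lambda_b=nP.\tag{9}$$
The first two are used in reference [9], and the third is a form of the debiasing in reference [10]. Each has a short derivation.

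- The operator $\sum_{a\le k}E_{aa}$ is at most $\lambda_{\le k}$ on $V_\lambda$, and has mean $np_{\le k}$ in $\rho^{\otimes n}$.
- The sum of all transpositions acts on block $\lambda$ as $\frac12\sum_b\lambda_b(\lambda_b-2b+1)$, and each transposition has mean $P$.
- By (8) and Lemma B.1, the third sum equals $\sum_it_ic_i=\operatorname{tr}[(\gamma_\rho\otimes\rho)\Omega]$. Here $\Omega$ is the sum of the $n$ transpositions involving the additional copy.

A second use of Lemma 4.1 bounds $y^\lambda$.

**Lemma 4.3.** *For every $\lambda$ and $k$, we have $(n+d)\,y^\lambda_{\le k}\le np_{\le k}+k$.*

*Proof.* By (7), $g_k(i)$ is nonincreasing in $i$. Since $c_1-c_b\le n+b-1$,
$$\|G_k\|=g_k(1)\le\prod_{b>k}\frac{n+b-1}{n+b}=\frac{n+k}{n+d}.$$
Lemma 4.1 and the self-adjointness of $\mathcal T$ give
$$\operatorname{tr}[(\gamma_\rho\otimes Q_j)G_k]\le\operatorname{tr}[(H\otimes Q_j)G_k]=\operatorname{tr}[(H\otimes Q_k)G_j].$$
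This is at most $\min(j\|G_k\|,k\|G_j\|)\le(n\min(j,k)+jk)/(n+d)$.

Now insert $\rho=\sum_j(p_j-p_{j+1})Q_j$, with $p_{d+1}=0$, into (8). The claim follows from $\sum_j(p_j-p_{j+1})\min(j,k)=p_{\le k}$ and $\sum_j(p_j-p_{j+1})j=1$. ∎

We can now prove Result 2.

**Theorem 4.2.** *Let the loss be $\operatorname{tr}(\rho-\hat\rho)^2$, and put $R^*=(d-1)(2n+d)/(n+d)^2$. The add-one estimator satisfies*
$$R_K(\rho,\hat\rho_+)\le R^*-\frac{d^2(1-\operatorname{tr}\rho^2)}{(n+d)^2}.$$
*Every protocol has average risk at least $R^*$ over Haar-random pure states. Hence $R^*$ is the minimax risk and this prior is least favourable.*

*Proof.* Put $\tau(z)=\sum_b(b-1)z_b=\sum_{k<d}(z_{\le d}-z_{\le k})$. The two identities in (9) read
$$\mathbb E\|\lambda\|^2=n(n-1)P+n+2\mathbb E\tau(\lambda),\qquad\mathbb E\,\lambda\cdot y^\lambda=nP-(d-1)+2\mathbb E\tau(y^\lambda).$$
Expanding the square,
$$\begin{aligned}(n+d)^2R_K&=(n+d)^2P+\mathbb E\|\lambda\|^2+2n+d-2(n+d)(1+\mathbb E\,\lambda\cdot y^\lambda)\\&=(d^2-n)P+2nd-n+2d^2-3d+2\mathbb E\tau(\lambda)-4(n+d)\mathbb E\tau(y^\lambda).\end{aligned}$$
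The inequality in (9) gives $\mathbb E\tau(\lambda)\le n\tau(p)$. Lemma 4.3 gives $(n+d)\tau(y^\lambda)\ge n\tau(p)+d(d-1)/2$. Therefore
$$(n+d)^2R_K\le(d-1)(2n+d)-d^2(1-P)-n\big[2\tau(p)-(1-P)\big].$$
The last bracket is nonnegative, because $1-P=2\sum_{a<b}p_ap_b\le2\tau(p)$. This proves the upper bound.

For the lower bound we follow reference [5]. Compress $M(x)$ to the symmetric subspace and write the result as $w(x)\gamma(x)$, with $\gamma(x)$ a state. For $\lambda=(n)$ we have $\Pi_1=(\mathbb I+\Omega)/(n+1)$. The posterior mean under the pure-state prior is therefore
$$\bar\rho(x)=\frac{\mathbb I+n\gamma_1(x)}{n+d},$$
where $\gamma_1$ is the one-copy marginal of $\gamma$. The posterior loss is
$$1-\operatorname{tr}\bar\rho^2+\operatorname{tr}(\bar\rho-\hat\rho)^2\ge1-\frac{d+2n+n^2}{(n+d)^2}=R^*.\qquad∎$$

A probability measure on pure states $\phi$ is a *projective $t$-design* if the mean of $\phi^{\otimes t}$ equals its Haar mean. Designs are familiar from optimal pure-state estimation [17] and from linear tomography [18]. The next corollary explains the order $n+1$ in Corollary 4.1.1.

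**Corollary 4.2.1.** *Suppose a protocol has worst-case risk $R^*$. Then its POVM elements, compressed to the symmetric subspace, are $w(x)\phi_x^{\otimes n}$ almost everywhere, and the weighted states $\phi_x$ form a projective $(n+1)$-design.*

*Proof.* Equality must hold in the last display for $w\,d\mu$-almost every $x$. Thus $\gamma_1(x)=\phi_x$ is pure, $\gamma(x)=\phi_x^{\otimes n}$, and $\hat\rho=\bar\rho$. The risk at a pure state $\psi$ is then a constant minus
$$\frac{2n}{n+d}\operatorname{tr}\Big[\psi^{\otimes(n+1)}\int\phi_x^{\otimes(n+1)}w\,d\mu\Big].$$
This risk is continuous, is at most $R^*$, and has mean $R^*$, so it is constant. An operator on the symmetric subspace is determined by its expectations in the states $\psi^{\otimes(n+1)}$. The integral is therefore proportional to the symmetric projector. ∎

### 4.3 Minimax risk under relative entropy

Result 3 is the case $r=d$ of the following theorem.

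**Theorem 4.3.** *Let $1\le r\le d$, $r_0=\min(r,\lfloor d/2\rfloor)$ and $\kappa=r_0(d-r_0)$. Over states of rank at most $r$, the minimax relative-entropy risk is $\kappa(\log n)/n+O_d(1/n)$. For every such state and every $n$,*
$$R_K(\rho,\hat\rho_+)\le\frac{\kappa\log(n+2)+d^4}{n+1}.$$

*Proof.* Write $S$ for Shannon entropy.

*(a) Lower bound.* By Theorem 4.1 it suffices to consider Keyl strategies. Take $\rho=Q_{r_0}/r_0$. Only diagrams with at most $r_0$ rows occur, and $t_i=0$ for $i>r_0$.

For $i\le r_0\le k$, the product (7) telescopes to $(c_i+k)/(c_i+d)$. Thus $y^\lambda_b=\sum_it_i/(c_i+d)$ for $b>r_0$. In this sum $c_i\ge1-r_0$, and $\sum_it_ic_i=\operatorname{tr}[(\gamma_\rho\otimes\rho)\Omega]=n/r_0$. Using Jensen's inequality on the left,
$$\frac{r_0}{n+r_0d}\le y^\lambda_b\le\frac1{d-r_0+1}\qquad(b>r_0).\tag{10}$$

By Gibbs' inequality, the risk given $\lambda$ is at least $S(y^\lambda)-\log r_0=\sum_b\chi(y_b^\lambda)$, where $\chi(u)=-u\log(r_0u)$. Every term is nonnegative, since $y_b^\lambda\le\|\rho\|=1/r_0$. The function $\chi$ is concave, tends to $0$ at $0$, and is positive at the right endpoint of (10). For large $n$ its minimum on that interval is therefore at the left endpoint. Hence the risk is at least
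$$\frac{\kappa}{n+r_0d}\log\frac{n+r_0d}{r_0^2}=\frac{\kappa\log n}{n}-O_d(1/n).$$

*(b) Upper bound.* Put $N=n+1$. After drawing $\lambda$, draw $i$ with probability $t_i$ and set $\nu=\lambda+e_i$. By (8),
$$R_K=-S(p)-\mathbb E\log\frac{\nu_i}{n+d}+\mathbb E\sum_{b>i}\delta_b(i)\log\frac{\nu_i}{\nu_b+1}.$$

The pair $(\lambda,i)$ has probability $m_\lambda s_\nu(p)$. By the branching rule, $\nu$ is distributed as the diagram obtained from $N$ copies. Its number of rows $L$ is at most $r$. Frobenius' formula $m_\nu=N!\prod_{i<j}(\ell_i-\ell_j)/\prod_i\ell_i!$, with $\ell_i=\nu_i+d-i$, gives
$$\Pr(i\mid\nu)=\frac{m_{\nu-e_i}}{m_\nu}=\frac{\ell_i\omega_i}{N},\qquad\omega_i=\prod_{j\ne i}\Big(1-\frac1{\ell_i-\ell_j}\Big).$$

By (9), $\mathbb E\nu/N$ majorizes $p$. Together with concavity, this gives $S(p)\ge\mathbb ES(\nu/N)$. Also $N\log\frac{n+d}N\le d-1$. Hence $NR_K\le d-1+\mathbb E(T_1+T_2)$, where
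$$T_1=\sum_{i\le L}(\nu_i-\ell_i\omega_i)\log\nu_i,\qquad T_2=\sum_{i:\,\ell_i\omega_i>0}\ \sum_{b>i}\ell_i\omega_i\,\delta_b(i)\log\frac{\nu_i}{\nu_b+1}.$$
Here $\delta_b(i)$ is evaluated at $\lambda=\nu-e_i$. We bound both terms for each fixed $\nu$.

For $T_1$, note that $\sum_{i\le L}(\nu_i-\ell_i\omega_i)=0$. Summation by parts and Lemma B.2 give
$$T_1\le\sum_{k<L}k(d-k)\frac{\ell_{k+1}}{\ell_k-\ell_{k+1}}\log\frac{\nu_k}{\nu_{k+1}}\le\sum_{k<L}k(d-k)\frac{\ell_{k+1}}{\nu_{k+1}}\le\frac{d^4}6 .$$
We used $\log u\le u-1$ and $\ell_{k+1}\le d\nu_{k+1}$.

For $T_2$, equation (7) gives $\delta_b(i)=g_b(i)/(\ell_i-\ell_b)$, so that $\ell_i\delta_b(i)\le1+\ell_b/(\ell_i-\ell_b)$. Moreover,
$$0\le\log\frac{\nu_i}{\nu_b+1}\le\frac{\ell_i-\ell_b}{\nu_b+1},\qquad\ell_b\le d(\nu_b+1).$$
Thus
$$T_2\le\sum_i\omega_iB_i,\qquad B_i=\sum_{b>i}\Big(\log\frac{\nu_i+1}{\nu_b+1}+d\Big).$$
The $B_i$ are nonnegative and nonincreasing, and $\omega_{\le k}\le k$ by Lemma B.2. Therefore
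$$T_2\le\sum_iB_i\le\sum_{k<d}k(d-k)\log\frac{\nu_k+1}{\nu_{k+1}+1}+\frac{d^3}2\le\kappa\log(n+2)+\frac{d^3}2 .$$
In the last step, terms with $k>r$ vanish and the others have $k(d-k)\le\kappa$. Finally, $d-1+d^4/6+d^3/2\le d^4$. ∎

## 5 Example: Minimax measurements for a single qudit

For $n=1$, the qubit theorem of reference [2] extends to all dimensions and all Bregman divergences.

**Theorem 5.1.** *Let $n=1$, and let the pure states $\phi_j$ with weights $w_j$ form a projective 2-design. Then $\{d\,w_j\phi_j\}$ is a minimax POVM for every $f$ and every unitarily invariant set of states.*

*Proof.* The only diagram is $\lambda=(1)$. Here $H=|1\rangle\langle1|$, so $y_2^\lambda=\dots=y_d^\lambda$. We may therefore average $\eta_\lambda$ over permutations of the last $d-1$ coordinates without changing (6).

Lemma A.1 then yields $q^\lambda=(\alpha,\beta,\dots,\beta)$. The estimate is $\beta\mathbb I+(\alpha-\beta)\phi$, where $\phi=U|1\rangle\langle1|U^\dagger$. By (1), its risk depends on the measure of $\phi$ only through the mean of $\phi^{\otimes2}$, which the design reproduces. ∎

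In particular, SIC-POVMs and complete sets of mutually unbiased bases are minimax whenever they exist. By Corollary 4.2.1, only projective 2-designs attain the Hilbert–Schmidt value $(d-1)(d+2)/(d+1)^2$.

Under relative entropy, the add-one estimator has risk
$$\log(d+1)-S(p)-\frac{(1+P)\log2}{d+1}.$$
Since $S(p)\ge1-P$, this is largest on pure states. The estimator is also the posterior mean for the pure-state prior, so the minimax risk is $\log(d+1)-\frac{2\log2}{d+1}$. At $d=2$ the two values are $4/9$ and $\log3-\frac23\log2$, in agreement with references [1, 2].

## 6 Discussion & Future work

Keyl's measurement settles the choice of measurement for unitarily invariant estimation under Bregman divergence. Only the finitely many spectra $q^\lambda$ remain to be chosen. We found an exactly minimax choice for Hilbert–Schmidt distance. For relative entropy with $n>1$ we found only the leading term of the minimax risk. The order-$1/n$ term is open, and we have not optimized the bound $d^4$.

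The proof of Theorem 4.1 uses the fact that the loss is affine in $\rho$, apart from a term depending only on its spectrum. Infidelity, trace distance and Rényi divergences lack this property. Our argument does not decide whether Keyl's measurement is exactly minimax for them.

## A Removing randomization

The following is a version of the domination argument for proper scoring rules; compare reference [19].

**Lemma A.1.** *For every probability measure $\eta$ on $\Delta$ there is $q^*\in\Delta$ with $\Lambda_b(q^*)\le\int\Lambda_b\,d\eta$ for all $b$. It can be chosen invariant under all coordinate permutations that preserve $\eta$.*

*Proof.* Put $L_b=\int\Lambda_b\,d\eta$ and $\Phi(y)=\sum_b[f(y_b)+y_bL_b]$. Convexity of $f$ gives $\sum_b[f(y_b)+y_b\Lambda_b(q)]\ge0$ for all $y,q\in\Delta$. Hence $\Phi\ge0$.

If every $L_b$ is infinite, take $q^*$ uniform. Otherwise, let $q^*$ minimize $\Phi$ on the face of $\Delta$ spanned by the vertices $b$ with $L_b<\infty$. The minimizer is unique by strict convexity, which gives the invariance. For each such $b$, the one-sided derivative of $\Phi$ at $q^*$ towards vertex $b$ is nonnegative and equals $L_b-\Lambda_b(q^*)-\Phi(q^*)$. Thus $\Lambda_b(q^*)\le L_b$. ∎

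## B Additional lemmas

The dimension ratios in the first lemma are known; see, for example, reference [14].

**Lemma B.1.** *Equation (7) holds, and $\sum_b(\lambda_b+d+1-2b)\,\delta_b(i)=c_i$.*

*Proof.* Let $V'\subseteq V_\lambda$ be the irreducible $U(k)$-module generated by $h$. For $b\ge k$, the operator $E_{b,b+1}$ commutes with the lowering operators of $U(k)$, so it annihilates $V'$. The matrix $|b\rangle\langle b+1|$ annihilates $\mathbb C^k$. Hence each $U(k)$-highest weight vector of $V'\otimes\mathbb C^k$ is also highest for $U(d)$.

On $V'\otimes\mathbb C^k$, the projector $\Pi_i$ is therefore the corresponding $U(k)$ projector if $i\le k$, and zero if $i>k$. For $i\le k$, Schur's lemma and Weyl's dimension formula give
$$\operatorname{tr}[\Pi_i(H\otimes Q_k)]=\prod_{b\le k,\ b\ne i}\frac{c_i-c_b+1}{c_i-c_b}.$$
At $k=d$ this is $d_{\lambda+e_i}/d_\lambda$. Dividing the two expressions gives (7).

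For $b>i$, equation (7) implies $(c_i-c_b)\delta_b(i)=g_{b-1}(i)$. Thus $\sum_bc_b\delta_b(i)=c_i-\sum_{k<d}g_k(i)$. Summation by parts gives $\sum_b(d-b)\delta_b(i)=\sum_{k<d}g_k(i)$. Add these identities and use $c_b+d-b=\lambda_b+d+1-2b$. ∎

**Lemma B.2.** *In the notation of Section 4.3, $\omega_i\ge0$ and $\omega_{\le k}\le k$. For $k<d$,*
$$\sum_{i\le k}(\nu_i-\ell_i\omega_i)\le k(d-k)\frac{\ell_{k+1}}{\ell_k-\ell_{k+1}}.$$

*Proof.* For $i\le k$, let $\omega_i^{(k)}$ be the product defining $\omega_i$, restricted to $j\le k$. All factors are nonnegative because the $\ell_j$ are distinct integers. Partial fractions give
$$\prod_{j\le k}\Big(1-\frac1{z-\ell_j}\Big)=1-\sum_{i\le k}\frac{\omega_i^{(k)}}{z-\ell_i}.$$
Comparing the coefficients of $z^{-1}$ and $z^{-2}$ at infinity,
$$\sum_{i\le k}\omega_i^{(k)}=k,\qquad\sum_{i\le k}\ell_i\omega_i^{(k)}=\ell_{\le k}-\binom k2=\nu_{\le k}+k(d-k).$$
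The omitted factors lie in $[0,1]$, so $\omega_{\le k}\le k$. Their product is at least $1-\sum_{j>k}(\ell_i-\ell_j)^{-1}$. For $i\le k<j$ we also have $\ell_i/(\ell_i-\ell_j)\le1+\ell_{k+1}/(\ell_k-\ell_{k+1})$. Hence
$$\ell_i\omega_i\ge\omega_i^{(k)}\Big[\ell_i-(d-k)-(d-k)\frac{\ell_{k+1}}{\ell_k-\ell_{k+1}}\Big].$$
Summing over $i\le k$ proves the claim. ∎
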